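\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=3cm, left=3.5cm, right=3.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\irr}{\mathrm{irr}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\title{A period map for Fibonacci quantum representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

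\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Deroin and March\'e: when $(g,n)$ is $(0,4)$, $(0,5)$, $(1,2)$, $(1,3)$ or $(2,1)$, the elliptic tail contraction $\Mb_{g,n}^\E$ is a compact ball quotient, and its holonomy is the Fibonacci representation. Their answer to Siu's problem follows.

The proof consists in writing down the developing map for $(g,n)=(2,1)$. It sends the curve $y^2=f(x)$, marked at infinity, to the periods of $f^{-3/10}dx$, and one Wronskian shows that it is a local biholomorphism. The four other cases are obtained by restriction to boundary divisors.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Deroin and March\'e discovered in \cite{DM} that five of the Fibonacci representations of mapping class groups uniformize compactified moduli spaces of curves. Their developing maps are obtained indirectly. They show that Toledo invariants belong to a Cohomological Field Theory, compute them with the Givental--Teleman classification, and compare them case by case with canonical classes. The rigidity theorems of Siu and Carlson--Toledo then turn equivariant harmonic maps into holomorphic ones. Godfard has since shown that these maps are period maps of variations of Hodge structures. These variations are explicit in genus zero \cite{Go1}, and come from non-abelian Hodge theory in general \cite{Go2}.

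The purpose of this article is to deduce all five uniformizations from one classical integral. No characteristic class, harmonic map or rigidity theorem is needed. The general results of \cite{DM} on Toledo invariants, which have their own interest, are neither used nor reproved here.

\subsection{Interlude: two properties of Fibonacci representations}\label{ss:fibonacci}

Set $q=e^{2i\pi/5}$. Let $S$ be a closed oriented surface of genus $g$ with $n$ marked points, $\T_{g,n}$ its Teichm\"uller space and $\Mod_{g,n}$ its pure mapping class group. We orient the Dehn twist $T_\gamma$ so that it acts on $\T_{g,n}$ as one counterclockwise turn of the parameter which smooths the node obtained by pinching $\gamma$. The opposite convention would replace the representations below by their complex conjugates.

The $\mathrm{SO}(3)$ theory of level $5$, with the non-trivial color at every marked point, provides a non-degenerate Hermitian space $V_{g,n}$ and the \emph{Fibonacci representation} $\rho_{g,n}:\Mod_{g,n}\to\PU(V_{g,n})$. We only use the following part of its construction, see \cite{BHMV}.

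\begin{itemize}
\item[\bf F1.] The dimension of $V_{0,n}$ is $1,0,1,1$ for $n=0,1,2,3$.
\item[\bf F2.] A simple closed curve $\gamma$ determines an orthogonal decomposition $V_{g,n}=V_\gamma^0\oplus V_\gamma^2$, on which $T_\gamma$ acts projectively by $1\oplus q^{-1}$. Cut $S$ along $\gamma$ and glue in two discs. The space attached to the resulting surface (a tensor product if it is disconnected) is $V^0_\gamma$ if the discs are unmarked, and $V_\gamma^2$ if each has one marked point. These identifications are projectively equivariant and preserve the Hermitian forms up to real factors.
\end{itemize}

Hence the dimensions satisfy $d_{g,n}=d_{g,n-2}+d_{g,n-1}$ and $d_{g,n}=d_{g-1,n}+d_{g-1,n+2}$, so that
\[d_{0,4}=2,\quad d_{0,5}=3,\quad d_{1,0}=2,\quad d_{1,1}=1,\quad d_{1,2}=3,\quad d_{1,3}=4,\quad d_{2,1}=5.\]
In each row of the following table, $V^0_\gamma$ is a line and $V_\gamma^2\simeq V_{g',n'}$ is a hyperplane.
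\begin{equation}\label{eq:table}
\begin{array}{|c|c|c|}
\hline
(g,n)&\gamma&(g',n')\\
\hline
(2,1)&\text{non-separating}&(1,3)\\
(1,3)&\text{surrounding two marked points}&(1,2)\\
(1,3)&\text{non-separating}&(0,5)\\
(0,5)&\text{surrounding two marked points}&(0,4)\\
\hline
\end{array}
\end{equation}

\subsection{Geometrization by a single integral}

From now on,
\begin{equation}\label{eq:list}
(g,n)\in\{(0,4),\ (0,5),\ (1,2),\ (1,3),\ (2,1)\}\quad\text{and}\quad d=3g-3+n.
\end{equation}
Let $\Mb^5_{g,n}$ be the orbifold obtained from the Deligne--Mumford compactification by extracting a fifth root of the smoothing parameter of each node. By van Kampen's theorem, its fundamental group is the quotient $\Mod^5_{g,n}$ of $\Mod_{g,n}$ by all fifth powers of Dehn twists.

An \emph{elliptic tail} is a connected unmarked subcurve of arithmetic genus one which meets the rest of the curve in a single node. Stable curves with such a tail form a divisor $\delta_{1,\emptyset}$. The \emph{elliptic tail contraction} is a surjective holomorphic map of orbifolds $c:\Mb^5_{g,n}\to\Mb^\E_{g,n}$ with two properties. It is an isomorphism away from $\delta_{1,\emptyset}$, and it identifies two curves exactly when they become isomorphic after their tails are deleted, the attaching points being remembered. Its existence and uniqueness will be proved along the way.

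For a Hermitian space $V$ of signature $(1,d)$, we denote by $\B(V)\simeq\B^d$ the ball of positive lines.

\begin{Theorem*}[Deroin--March\'e]
For $(g,n)$ as in \eqref{eq:list}, the Hermitian form of $V_{g,n}$ has signature $(1,d)$ up to sign, and the orbifold $\Mb^\E_{g,n}$ carries a complex hyperbolic structure, modelled on $\B(V_{g,n})$, with holonomy $\rho_{g,n}$. More precisely, $\rho_{g,n}$ induces an isomorphism from $\Mod^5_{g,n}\simeq\pi_1(\Mb^\E_{g,n})$ onto a cocompact lattice $\Gamma_{g,n}$, and $\Mb^\E_{g,n}\simeq\B(V_{g,n})/\Gamma_{g,n}$.
\end{Theorem*}

With the conventions of \cite{DM}, changing the sign of the form reverses the complex structure of the symmetric space. This accounts for the conjugation in their statement for $(g,n)=(1,3)$.

\begin{Corollary*}[Deroin--March\'e]
Some compact connected complex hyperbolic manifold of dimension $3$ maps holomorphically onto a compact complex hyperbolic surface.
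\end{Corollary*}

Here is the idea of the proof. By the first row of \eqref{eq:table}, non-separating twists act on $V_{2,1}$ as complex reflections. The braid relations then force $\rho_{2,1}$ to be the monodromy of
\[\int\big((x-z_1)\cdots(x-z_6)\big)^{-3/10}dx.\]
The resulting map takes its values in a ball, so it extends to the compactification by Riemann's theorem. Its Jacobian is a power of the Vandermonde determinant, from which we see that it vanishes along no divisor, and so nowhere. Finally, in each row of \eqref{eq:table}, pinching $\gamma$ amounts to restricting to the mirror of a reflection.

Most of the tools are classical. Hypergeometric periods, their area form and the reduction to codimension one come from the work of Picard, Deligne--Mostow \cite{DeMo} and Thurston \cite{Th}, see also \cite{Lo,Mc}. Our weights $\frac1{10}(3,3,3,3,3,3,2)$ satisfy the half-integrality condition of \cite{Mo}, so the discreteness of this monodromy group is due to Mostow; we do not use his theorem. Lemma \ref{l:reflections} is a form of the characterization of the Burau representation by reflections \cite{Fo} and of its unitarity \cite{Sq}. Lemma \ref{l:wronskian} is a classical determinant of periods, compare \cite{Va}.

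The complex hyperbolic structure on $\Mb^\E_{1,2}$ goes back to Livn\'e \cite{Li}, and the icosahedral local model of this contraction is pointed out in \cite{DM}. Boundary divisors are also used in \cite{DM}, in the opposite direction, to bound from below the rank of a harmonic map. A recent preprint \cite{FGG}, which we know only by its title, relates the twice-punctured torus to Burau representations. What we add is the explicit developing map for $\rho_{2,1}$, its study on the space of pseudostable curves, and the descent to the other four cases.

\tableofcontents

\section{Twisted orbifold structures on spaces of pseudostable curves}

\subsection{A preliminary remark on orbifolds}\label{ss:orbifolds}

All our orbifolds are effective, since in the cases \eqref{eq:list} a general pointed curve has no non-trivial automorphism. We recall why such an orbifold is determined by its underlying normal space and its ramification indices along divisors.

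Let $W\to Y$ and $W'\to Y$ be finite surjective maps from smooth germs to a normal germ, both ramified with one prescribed index above each divisor of $Y$. Outside codimension two, the normalization of $W\times_YW'$ is an unramified covering of $W$ and of $W'$. A ball remains simply connected when an analytic subset of codimension two is removed, so each component of this covering is the graph of an isomorphism $W\simeq W'$. Taking $W'=W$ shows that $W\to Y$ is Galois. Such maps are therefore orbifold charts, and they are automatically compatible.

\subsection{Icosahedral charts}

A pointed curve is \emph{pseudostable} if its singularities are nodes and ordinary cusps, its log canonical bundle is ample, and it has no elliptic tail. We use two standard facts.

\begin{enumerate}
\item For $(g,n)\neq(1,1),(2,0)$, pseudostable curves form a smooth proper Deligne--Mumford stack. Replacing each elliptic tail by a cusp defines a morphism $c$ from $\Mb_{g,n}$ onto its coarse space, see \cite{Sc,HH}, and \cite{CTV} for pointed curves. The base $K$ of the universal deformation of such a curve has a system of coordinates containing a parameter $t$ for each node and two parameters $a,b$ for each cusp. Near these points the family is given by $xy=t$ and $y^2=x^3+ax+b$.

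\item Klein's icosahedral forms $F_{12},F_{20},F_{30}\in\C[u,v]$, indexed by their degrees, satisfy $F_{20}^3+F_{30}^2=1728F_{12}^5$. They are pairwise coprime and have simple factors, see \cite{Kl}.
\end{enumerate}

Consider the finite map $W\to K$ from a smooth germ defined by substituting
\begin{equation}\label{eq:charts}
t=s^5\ \text{ at each node},\qquad (a,b)=\big(3F_{20}(u,v),\,2F_{30}(u,v)\big)\ \text{ at each cusp}.
\end{equation}

\begin{Proposition}\label{p:charts}
The germs $W$ are the charts of a compact complex orbifold $X_{g,n}$, whose points are the pseudostable curves. Outside the locus of cuspidal curves, which has codimension at least two, it coincides with $\Mb^5_{g,n}\setminus\delta_{1,\emptyset}$. Any elliptic tail contraction $\Mb^\E_{g,n}$ is isomorphic to $X_{g,n}$.
\end{Proposition}

\begin{proof}
The discriminant $4a^3+27b^2$ is a constant multiple of $F_{12}^5$, so $(u,v)\mapsto(a,b)$ ramifies with index $5$ along the twelve lines $F_{12}=0$. Its Jacobian has degree $48=4\cdot12$, so there is no other ramification. Thus $W\to K$ ramifies exactly over the singular curves, with index $5$. Along every divisor, the map from $W$ to the coarse space then has the same index as the charts of $\Mb^5_{g,n}$, and Section \ref{ss:orbifolds} applies.

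The normal space underlying $\Mb^\E_{g,n}$ is determined by the fibers of the contraction, which are those of $c$. The divisor $\delta_{1,\emptyset}$ is contracted, so the indices along divisors are those of $\Mb^5_{g,n}\setminus\delta_{1,\emptyset}$. This proves the last assertion.
\end{proof}

We keep the notation $X_{g,n}$ until Section \ref{ss:end}, where we will see that $c$ is a map of orbifolds.

\section{Periods of sextics}

\subsection{Chains of five reflections}

A \emph{$q$-reflection} is a linear map $v\mapsto v+\ell(v)e$ with $\ell(e)=q-1$. It fixes its \emph{mirror} $\ker\ell$ pointwise and multiplies $e$ by $q$. We denote by $\sigma_1,\dots,\sigma_5$ the standard generators of the braid group $B_6$, and we set $\kappa=2\sin(\pi/5)$, so that $1<\kappa<\sqrt3$.

\begin{Lemma}\label{l:reflections}
Let $B_6$ act on a complex vector space $E$ of dimension at most $5$. Suppose that the $\sigma_j$ act by $q$-reflections $R_j$, not all equal. Then $E$ has a basis $e_1,\dots,e_5$ such that
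\[R_j(v)=v+\frac{1-q}{\kappa}\,h(v,e_j)\,e_j,\]
where $h$ is the Hermitian form with $h(e_j,e_j)=-\kappa$, $h(e_j,e_{j\pm1})=1$ and all other entries zero. In particular the action is unique up to isomorphism. The form $h$ has signature $(1,4)$, and the invariant Hermitian forms are its real multiples. The mirrors of $R_1,R_2,R_4,R_5$ meet in a positive line.
\end{Lemma}

\begin{proof}
The pairs $(\sigma_j,\sigma_{j+1})$ are conjugate to each other, so $R_j\neq R_{j+1}$ for all $j$. Suppose that $R_i=R_j$ with $|i-j|\ge2$. Some index $k$ is adjacent to exactly one of $i,j$. Then $R_k$ both commutes and braids with $R_i=R_j$, hence is equal to it, a contradiction. So the $R_j$ are distinct.

Write $R_j=1+N_j$ with $N_j(v)=\ell_j(v)e_j$. If $|i-j|\geq2$, then $N_iN_j=N_jN_i$. Were this product non-zero, $N_i$ and $N_j$ would have the same kernel, image and trace, and would be equal. Hence $\ell_i(e_j)=0$. If $|i-j|=1$, expanding gives
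\[0=R_iR_jR_i-R_jR_iR_j=\big(q+\ell_i(e_j)\ell_j(e_i)\big)(R_i-R_j),\]
so $\ell_i(e_j)\ell_j(e_i)=-q=\big(\frac{1-q}\kappa\big)^2$. After rescaling $e_2,\dots,e_5$ in turn, the matrix $(\ell_i(e_j))$ becomes $\frac{1-q}\kappa$ times the matrix of $h$. The latter has eigenvalues $2\cos(k\pi/6)-\kappa$ for $1\le k\le5$, of which one is positive and four are negative. So the $e_j$ form a basis, the formula for $R_j$ holds, and $h$ is invariant of signature $(1,4)$.

For any invariant Hermitian form $h'$, the two eigenspaces of $R_j$ are orthogonal, so $h'(\cdot,e_j)=r_jh(\cdot,e_j)$ with $r_j$ real. Evaluating $h'(e_j,e_{j+1})$ gives $r_j=r_{j+1}$. Finally, as $\kappa>1$, the vectors $e_1,e_2,e_4,e_5$ span a negative definite hyperplane, whose orthogonal is a positive line.
\end{proof}

Let $\Conf$ be the space of unordered sets $z=\{z_1,\dots,z_6\}$ of distinct complex numbers, and let $f_z(x)=\prod_k(x-z_k)$. We attach to $z$ the genus two curve $y^2=f_z(x)$, marked at the point at infinity where $y/x^3=1$. Every curve of genus two marked at a non-Weierstrass point arises in this way, from a set $z$ which is unique up to affine transformations of $\C$. This family defines a holomorphic map from the universal cover,
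\[m:\tilde\Conf\to\T_{2,1},\]
equivariant under a morphism $\theta:B_6\to\Mod_{2,1}$. As usual, $\theta$ sends the counterclockwise half-twists $\sigma_j$ to the Dehn twists $T_j$ along a chain of five non-separating curves \cite[Chapter 9]{FM}.

\begin{Lemma}\label{l:fibonacci}
The representation $\rho_{2,1}\circ\theta$ lifts to a linear action on $V_{2,1}$ which satisfies the hypotheses of Lemma \ref{l:reflections}.
\end{Lemma}

\begin{proof}
By the first row of \eqref{eq:table}, $\rho_{2,1}(T_j)$ lifts to a $q$-reflection $R_j$. The relations of $B_6$ hold up to scalars. These scalars equal $1$, because both sides of a relation are the identity on the intersection of two mirrors. Now $(T_1T_2)^6$ is the twist along the boundary of an unmarked one-holed torus. By F2, its eigenspaces have dimensions $d_{1,0}d_{1,1}=2$ and $d_{1,1}d_{1,2}=3$. So it does not act as a power of a reflection, and $R_1\neq R_2$.
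\end{proof}

The Hermitian form of $V_{2,1}$ is therefore a real multiple of $h$, and we replace it by $h$.

\subsection{The monodromy}

Set $\mu=3/10$ and $\omega=f_z(x)^{-\mu}dx$. For real points $z_1<\dots<z_6$, cut the plane along the arcs $I_j=[z_j,z_{j+1}]$, $1\le j\le 6$, where $z_7=+\infty$. Choose a branch of $\omega$ on the complement and let $P_j\neq0$ be its integral along the upper side of $I_j$. These integrals converge, because $\mu<1<6\mu$. Dragging the arcs and the branch along with $z$, we get a holomorphic map
\[P=(P_1,\dots,P_5):\tilde\Conf\to\C^5.\]

\begin{Lemma}\label{l:monodromy}
The values of $P$ span $\C^5$. There is an isomorphism $\C^5\simeq V_{2,1}$ under which $P\circ\sigma_j=R_jP$ for all $j$, the mirror of $R_j$ being the $j$-th coordinate hyperplane.
\end{Lemma}

\begin{proof}
Write $z_j=w-\epsilon$ and $z_{j+1}=w+\epsilon$. The substitution $x=w+\epsilon\xi$ shows that $P_j$ is $\epsilon^{1-2\mu}=\epsilon^{2/5}$ times an even holomorphic function of $\epsilon$. So the half-twist $\sigma_j$ multiplies $P_j$ by $q$. It replaces $I_{j\pm1}$ by its concatenation with $I_j$, which adds to $P_{j\pm1}$ a constant multiple of $P_j$. It does not change the other periods.

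Hence $P\circ\sigma_j=R'_jP$ for a $q$-reflection $R'_j$ with mirror $\{v_j=0\}$. On the span $E$ of the values of $P$, the $R_j'$ define an action of $B_6$. They restrict to $q$-reflections of $E$ since $P_j\not\equiv0$, and $R'_1,R'_3$ act differently on $P_1$. We conclude by Lemmas \ref{l:reflections} and \ref{l:fibonacci}.
\end{proof}

\subsection{The Wronskian}

We write $\partial_k=\partial/\partial z_k$ and $\Delta=\prod_{j<k}(z_k-z_j)$. The periods satisfy
\begin{equation}\label{eq:system}
\sum_k\partial_kP=0,\qquad\sum_kz_k\partial_kP=-\tfrac45P,\qquad\partial_j\partial_kP=\mu\,\frac{\partial_jP-\partial_kP}{z_j-z_k}\quad(j\ne k).
\end{equation}
The first two equations say that $P$ is invariant under translations and homogeneous of degree $1-6\mu$. The third one is satisfied by the integrand. We may differentiate under the integral sign after replacing each arc by a Pochhammer contour, which multiplies the integral by a non-zero constant.

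\begin{Lemma}\label{l:wronskian}
The Jacobian $J=\det(\partial_1P,\dots,\partial_5P)$ is a non-zero constant multiple of $\Delta^{-3/5}$.
\end{Lemma}

\begin{proof}
Fix $j$. Since $\partial_jP=-\sum_{k\ne j}\partial_kP$, the function $J$ is up to sign the determinant of the five vectors $\partial_kP$, $k\neq j$. By \eqref{eq:system}, $\partial_j(\partial_kP)$ is a combination of these vectors in which $\partial_kP$ has coefficient $-2\mu/(z_j-z_k)$. Therefore
\[\partial_jJ=-2\mu\sum_{k\neq j}\frac{J}{z_j-z_k},\]
and $J$ is a constant multiple of $\Delta^{-2\mu}$. If the constant were zero, a non-zero linear form would kill all the $\partial_kP$ at some point. These vectors satisfy a linear first order system, so the form would kill them everywhere. It would then kill $P$, by homogeneity, contradicting Lemma \ref{l:monodromy}.
\end{proof}

\subsection{The area}

\begin{Lemma}\label{l:area}
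We have $h(P,P)>0$ on $\tilde\Conf$.
\end{Lemma}

\begin{proof}
Let $\Phi$ be the primitive of $\omega$ on the cut plane which vanishes at $z_1$, and let $\lambda=e^{-2i\pi\mu}$. The values on the lower and upper sides of $I_j$ are related by
\[\omega^-=\lambda^j\omega^+,\qquad\Phi^-=\lambda^j\Phi^++\sum_{k<j}(\lambda^k-\lambda^j)P_k.\]
As $\Phi$ has a limit at infinity, $\sum_{j\le6}(1-\lambda^j)P_j=0$. Since $\lambda^6\ne1$, this expresses $P_6$ linearly in terms of $P$. Small circles around the $z_j$ and $\infty$ contribute nothing in the limit to Stokes' formula, which gives
\[0<\frac i2\int_\C\omega\wedge\overline\omega=\frac i2\sum_{1\le k<j\le6}(1-\lambda^{k-j})P_k\overline{P_j}.\]
So this area equals $h'(P,P)$ for a constant Hermitian form $h'$. The area is a function on $\Conf$, and $P$ has open image by Lemma \ref{l:wronskian}. Hence $h'$ is invariant under $B_6$, and is a multiple of $h$. In particular $h(P,P)$ never vanishes.

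To find its sign, take $z=(-2\epsilon,-\epsilon,0,1,1+\epsilon,1+2\epsilon)$ with $\epsilon\to0^+$. Then $P_3$ has a finite non-zero limit, and the four other coordinates of $P$ are $O(\epsilon^{1/10})$. The limit of $P$ lies on the mirrors of $R_1,R_2,R_4,R_5$, so it is positive by Lemma \ref{l:reflections}.
\end{proof}

\section{The five complex hyperbolic structures}

\subsection{A criterion in codimension one}

A holomorphic map to a ball, defined outside a proper analytic subset of a connected manifold, extends holomorphically by Riemann's theorem. By the maximum principle, the extension still takes its values in the open ball. We say that a map is \emph{\'etale} at a point of an orbifold if it is a local biholomorphism in a chart at this point.

\begin{Lemma}\label{l:criterion}
Suppose that $V_{g,n}$ has signature $(1,d)$, and let $D:\T_{g,n}\to\B(V_{g,n})$ be holomorphic and $\rho_{g,n}$-equivariant.
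\begin{enumerate}
\item Each branch of $D$ extends holomorphically to any simply connected chart of $X_{g,n}$ or of $\Mb^5_{g,n}$.
\item Let $Z_1,\dots,Z_r$ be irreducible divisors of $X_{g,n}$. Suppose that $D$ is \'etale outside their union, and at one point of each $Z_i$. Then $D$ is \'etale everywhere. It induces an isomorphism $X_{g,n}\simeq\B(V_{g,n})/\Gamma_{g,n}$, where $\Gamma_{g,n}\simeq\pi_1(X_{g,n})$ is the image of $\rho_{g,n}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In such a chart, the fundamental group of the locus of smooth curves is normally generated by the meridians of the boundary divisors. These are fifth powers of Dehn twists, which $\rho_{g,n}$ kills. So each branch of $D$ is single-valued there, and Riemann's theorem applies.

The critical locus of $D$ is given in each chart by the vanishing of a Jacobian, so it has pure codimension one. It is then a union of some of the $Z_i$, and so it is empty. Two branches of $D$ differ by an element of $\Gamma_{g,n}$, hence the branches define a complex hyperbolic structure with holonomy $\rho_{g,n}$. It is complete because $X_{g,n}$ is compact, so its developing map identifies the universal cover with the ball.
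\end{proof}

When the conclusion of the second item holds, we say that $D$ \emph{uniformizes} $X_{g,n}$.

\subsection{Complex hyperbolic structure in genus two}

\begin{Proposition}\label{p:M21}
There is a map $D:\T_{2,1}\to\B(V_{2,1})$ which satisfies $D\circ m=[P]$ and uniformizes $X_{2,1}$.
\end{Proposition}

\begin{proof}
Let $\tau\in\T_{2,1}$ have trivial stabilizer. Its marked point is not a Weierstrass point, so $\tau=\phi\cdot m(z)$ for some $\phi\in\Mod_{2,1}$ and $z\in\tilde\Conf$. We set $D(\tau)=\rho_{2,1}(\phi)[P(z)]$, which lies in the ball by Lemma \ref{l:area}.

Let $(\phi',z')$ be another choice. Moving $z'$ along a path of affine transformations changes neither $[P(z')]$ nor $m(z')$. The affine group being connected, we may suppose that $z'=\beta z$ with $\beta\in B_6$. Then $\phi=\phi'\theta(\beta)$, and both choices give the same value by Lemma \ref{l:monodromy}. So $D$ is well defined and equivariant. It is holomorphic, because $z$ can locally be chosen to depend holomorphically on $\tau$. It extends to $\T_{2,1}$ by Riemann's theorem.

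By Lemma \ref{l:wronskian}, $[P]=D\circ m$ has rank $4$ everywhere. Hence $D$ is \'etale outside two irreducible divisors of $X_{2,1}$: the divisor $\delta_\irr$ of singular curves, and the closure of the locus where the marked point is a Weierstrass point. To reach a point of each, we use two families. In both, $s$ is near $0$ and $w=(w_1,\dots,w_4)$ is near $(-4,-3,-2,-1)$.

\medskip
\noindent\emph{A node.} Take $z=(w_1-s^{5/2},\,w_1+s^{5/2},\,w_2,\,w_3,\,w_4,\,0)$. The curves
\[y^2=\big((x-w_1)^2-s^5\big)\,x\,(x-w_2)(x-w_3)(x-w_4)\]
acquire at $s=0$ a non-separating node, with smoothing parameter $s^5$.

\medskip
\noindent\emph{A Weierstrass point.} Take $z=(-s^{-5/4},\,s^{3/4}w_1,\dots,s^{3/4}w_4,\,0)$. In the coordinates $x=s^{3/4}\xi$, $y=s^{5/4}\eta$, we find
\[\eta^2=Q(\xi):=(1+s^2\xi)\,\xi\prod_{k=1}^4(\xi-w_k),\qquad\omega=Q(\xi)^{-3/10}d\xi.\]
The marked point is the point at infinity where $\eta/\xi^3=s$. At $s=0$ the curve is smooth and this point is a Weierstrass point.

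\medskip
Each family defines a holomorphic map $\nu(s,w)$ to a chart of $X_{2,1}$, which sends $\{s=0\}$ into the required divisor. For $s\ne0$ and a suitable branch of $D$, we have $[P]=D\circ\nu$. The period $P_5$, taken between $w_4$ and $0$, is holomorphic and non-zero near $s=0$. So $P$ is single-valued for $s\neq0$.

It is also bounded as $s\to0$, because the exponents of the two colliding singularities of $\omega$ add up to more than $-1$. In the first family, both are $-\frac3{10}$. In the second one, $\omega$ is a unit times $\zeta^{-1/5}(\zeta+s^2)^{-3/10}d\zeta$ in the coordinate $\zeta=1/\xi$. Thus $P$ is holomorphic in $(s,w)$. Up to units, we have:
\[
\begin{array}{|c|c|c|c|}
\hline
&\Delta&\Delta^{-3/5}&\det\partial(z_1,\dots,z_5)/\partial(s,w)\\
\hline
\text{node}&s^{5/2}&s^{-3/2}&s^{3/2}\\
\text{Weierstrass point}&s^{5/4}&s^{-3/4}&s^{3/4}\\
\hline
\end{array}
\]
By Lemma \ref{l:wronskian}, the Jacobian of $P$ with respect to $(s,w)$ is the product of the last two columns, so it is a unit. Hence $D\circ\nu=[P]$ has rank $4$ at $s=0$, and $D$ is \'etale at $\nu(0,w)$. Lemma \ref{l:criterion} ends the proof.
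\end{proof}

\begin{Remark}
The twists $T_1,\dots,T_5$ generate $\Mod_{2,1}$, see \cite[Chapter 4]{FM}. So $\Gamma_{2,1}$ is Mostow's lattice with weights $\frac1{10}(3,3,3,3,3,3,2)$.
\end{Remark}

\subsection{Restriction to boundary divisors}

\begin{Proposition}\label{p:boundary}
Consider a row $(g,n),\gamma,(g',n')$ of \eqref{eq:table}. If some map $D$ uniformizes $X_{g,n}$, then some map $D'$ uniformizes $X_{g',n'}$.
\end{Proposition}

\begin{proof}
Add to $\T_{g,n}$ the marked nodal curves in which exactly $\gamma$ is pinched; they form a copy of $\T_{g',n'}$. The quotient of this union by $T_\gamma$ is a complex manifold, \'etale over $\Mb_{g,n}$, in which $\T_{g',n'}$ is the smooth hypersurface $t=0$, see \cite{HK}. The quotient by $T_\gamma^5$ is obtained by setting $t=s^5$. It is \'etale over $X_{g,n}$, because $\gamma$ does not cut off an elliptic tail. So $D$ extends to it as an \'etale map. We let $D'$ be the restriction of this extension to $\T_{g',n'}$.

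The map $D'$ is an immersion. Its image is fixed by $\rho_{g,n}(T_\gamma)$, whose fixed set consists of the point $\P(V^0_\gamma)$ and the hyperplane $\P(V^2_\gamma)$. Being connected and not reduced to a point, the image lies in the hyperplane. Therefore $V_\gamma^2\simeq V_{g',n'}$ has signature $(1,d-1)$, and $D':\T_{g',n'}\to\B(V_{g',n'})$ is \'etale. It is $\rho_{g',n'}$-equivariant by F2.

By Lemma \ref{l:criterion}, it remains to show that $D'$ is \'etale at any stable curve $C'$ having one node and no elliptic tail. Let $C\in\Mb_{g,n}$ be the corresponding curve with two nodes, one of which comes from $\gamma$.

Suppose first that $C$ has no elliptic tail. In the chart of $X_{g,n}$ at $C$, the coordinate hyperplane where $\gamma$ stays pinched is the chart of $X_{g',n'}$ at $C'$. The map $D'$ is the restriction of $D$ to it, so it is \'etale.

Suppose now that $C$ has an elliptic tail. As $C'$ has none, the tail contains the node coming from $\gamma$. So $C'$ is the union of a smooth curve $C_0$ and a sphere carrying the two points to be glued, and $c(C)$ is $C_0$ with a cusp. In the chart \eqref{eq:charts} at $c(C)$, let $L$ be one of the twelve hyperplanes on which $F_{12}=0$. There we have $F_{20}=-s^{20}$ and $F_{30}=s^{30}$ for a suitable linear form $s$ in $(u,v)$. Near the cusp, the family of curves over $L$ is thus
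\[y^2=x^3-3s^{20}x+2s^{30}=(x-s^{10})^2(x+2s^{10}).\]
Its normalization is a family of smooth curves with local coordinate $\eta=y/(x-s^{10})$, and the preimages of the node are $\eta=\pm\sqrt3\,s^5$. Blowing up the ideal $(\eta,s^5)$ separates these two sections and creates a node $\eta\eta'=s^5$. We get a family of stable curves with central fiber $C'$ and smoothing parameter $s^5$. It defines a holomorphic map $\nu$ from $L$ to the chart of $X_{g',n'}$ at $C'$.

By definition of $D'$, suitable branches satisfy $D|_L=D'\circ\nu$ where $s\neq0$, and so on all of $L$. Since $D|_L$ has rank $d-1$, the map $D'$ is \'etale at $C'$.
\end{proof}

\subsection{End of the proof of the Theorem}\label{ss:end}

By Propositions \ref{p:M21} and \ref{p:boundary}, in each of the cases \eqref{eq:list} a $\rho_{g,n}$-equivariant map $D$ identifies $X_{g,n}$ with $\B(V_{g,n})/\Gamma_{g,n}$. By the first item of Lemma \ref{l:criterion}, $D$ also extends to the charts of $\Mb^5_{g,n}$. These extensions lift $c$ over the smooth curves, hence everywhere by continuity. So $c:\Mb^5_{g,n}\to X_{g,n}$ is a holomorphic map of orbifolds, and $X_{g,n}=\Mb^\E_{g,n}$ by Proposition \ref{p:charts}.

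Finally, $\pi_1(X_{g,n})$ is the quotient of $\Mod_{g,n}$ by the meridians of its boundary divisors, which are fifth powers of Dehn twists. We thus have surjections
\[\pi_1(X_{g,n})\to\Mod^5_{g,n}\to\Gamma_{g,n}.\]
Their composition is an isomorphism, so both are. \qed

\subsection{Siu's problem: proof of the Corollary}

As in \cite{DM}, we use the forgetful map $\pi:\T_{1,3}\to\T_{1,2}$, which is holomorphic and onto. Forgetting a point sends a Dehn twist to a Dehn twist or to the identity. By the Theorem, it induces a morphism $\Gamma_{1,3}\to\Gamma_{1,2}$.

The uniformizing map $D_{1,3}$ identifies $\T_{1,3}/\ker\rho_{1,3}$ with the complement of a hypersurface in $\B^3$. The map $D_{1,2}\circ\pi$ descends to this complement, and extends by Riemann's theorem to an equivariant holomorphic map $\B^3\to\B^2$ with dense image. Using Selberg's lemma, choose a torsion-free subgroup $\Gamma_2$ of finite index in $\Gamma_{1,2}$, and then a torsion-free subgroup $\Gamma_3$ of finite index in its preimage. The induced map of compact manifolds $\B^3/\Gamma_3\to\B^2/\Gamma_2$ has dense image, so it is surjective. \qed

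\end{document}
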